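\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{lemm}{Lemma}[section]
\newtheorem*{theoAp}{Theorem A$'$}
\newtheorem*{theoBp}{Theorem B$'$}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PK}{\mathbb{P}^1_K}

\begin{document}

\title{Critical points attracted to $p$-adic cycles: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivera-Letelier found a sharp bound on the multiplier below which a cycle
of a non-Archimedean rational map must attract a critical point.
This note gives a short proof of his theorem, using only the factorization
of rational functions and the ultrametric inequality.
The critical point is found by pairing zeros with poles, closest pair first.
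\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field~$K$, complete for a nontrivial ultrametric
norm~$|\cdot|$, and write~$p$ for its residue characteristic.
Norms of integers are always taken in~$K$.
Given a rational map~$R$ over~$K$, a point~$x$ of~$\PK$ is \emph{attracted}
to a cycle~$\cO$ of~$R$ if~$R^{n\#\cO}(x)$ tends to a point of~$\cO$ as
$n \to +\infty$.

Over the complex numbers, some critical point is attracted to each
attracting cycle, as Fatou~\cite{Fat20} and Julia~\cite{Jul18} showed.
Over~$K$, the multiplier has to be small enough.
The threshold is expressed in terms of
\[
  \lambda(d) := \min\{|1|, |2|, \ldots, |d|\}.
\]
The purpose of this note is to give a simple proof of the following theorem
of Rivera-Letelier \cite[Theorem~A]{Riv26}.

\begin{theoalph}\label{t:A}
Let~$R$ be a rational map over~$K$ of degree $d \ge 2$, and~$\cO$ a cycle
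of~$R$ whose multiplier~$\lambda$ satisfies $|\lambda| < \lambda(d)^{\#\cO}$.
Then some critical point of~$R$ is attracted to~$\cO$.
\end{theoalph}

Equality cannot be allowed in the hypothesis.
If~$K$ has characteristic zero and $p > 0$, then each cycle of~$z^p$
in~$K^\times$ has $|\lambda| = \lambda(p)^{\#\cO}$, while the two critical
points, $0$ and~$\infty$, are fixed.

Theorem~\ref{t:A} is deduced from the following inequality.

\begin{theoalph}\label{t:B}
Let~$R$ be a rational map over~$K$ of degree $d \ge 2$, with
$\lambda(d) > 0$ and $R(\infty) = \infty$.
Let~$z_0$ and~$a$ be in~$K$, with $R(z_0) \ne \infty$.
Then there is~$w$ in~$K$, equal either to~$a$ or to a critical point of~$R$,
such that
\begin{equation}\label{e:B}
  |R(w) - R(z_0)| \le \lambda(d)^{-1} \, |R'(z_0)| \, |a - z_0|.
\end{equation}
\end{theoalph}

When~$a$ is a pole of~$R$, the alternative $w = a$ is excluded.
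Choosing a pole nearest to~$z_0$ gives \cite[Theorem~C]{Riv26}.

\subsection{Notes and references}
The case $\lambda(d) = 1$ of Theorem~\ref{t:A} is due to Benedetto, Ingram,
Jones, and Levy \cite[Theorem~1.5]{BIJL14}.
The proof of the general case in~\cite{Riv26} builds on their method.
It separates two cases, according to the position of the poles.
In the harder one, it minimizes a ``distorted log-size'' along a segment
issuing from each boundary point of a domain in the Berkovich line, forms an
affinoid from the minimizers, and counts the zeros and poles of the map and
of its derivative on that affinoid.
These steps are replaced here by one application of Lemma~\ref{l:pairing}.
The criteria in~\cite{BIJL14,Riv26} for an attracted critical point to have
an infinite orbit are not treated.

Several ingredients are borrowed.
From~\cite{Riv26} come the idea of sending~$z_0$ to infinity, and the choice
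in~\S\ref{s:A} of a point of~$\cO$ where~$R$ contracts strongly relative to
the inner radii of the basin.
Inequality~\eqref{e:slope} is a form of the known bound on the distortion of
a rational map, see \cite[\S3]{BIJL14} and \cite[Proposition~3.4]{FRL25}.
It is reproved below by averaging over roots of unity, as in Shnirelman's
integral~\cite{Shn38}.
Lemma~\ref{l:pairing} is a finite form of the maximum principle on the
Berkovich line~\cite{BR10}, and greedy matching is a familiar device in
ultrametric spaces.
Theorem~\ref{t:B} is an analogue of Smale's mean value
inequality~\cite{Sma81} for complex polynomials, which Crane~\cite{Cra04}
extended to rational maps.

\subsection{Strategy and organization}
After sending~$z_0$ to~$\infty$, the map~$R - R(z_0)$ becomes a map~$Q$
vanishing at~$\infty$, and the points~$\infty$ and~$a$ become~$0$ and~$b$.
The main point is to consider the function $z(z - b)Q'(z)$.
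Its value at~$\infty$ is~$-R'(z_0)$, and each of its zeros is~$0$, $b$, or a
zero of~$Q'$.
Lemma~\ref{l:pairing} selects a point~$\beta$ of one of these kinds, such
that the Gauss norm of this function on every ball centered at~$\beta$ is at
most~$|R'(z_0)|$.
Lemma~\ref{l:mean} turns the resulting bound on~$Q'$ into a bound
on~$Q(\beta)$.

The two lemmas are proved in~\S\ref{s:prelim}, Theorem~\ref{t:B}
in~\S\ref{s:B}, and Theorem~\ref{t:A} in~\S\ref{s:A}.
These sections are self-contained.
The supplementary~\S\ref{s:refined} explains how the same argument gives the
finer constant of~\cite{Riv26} and places the critical point in the immediate
basin.

\section{Preliminaries}\label{s:prelim}

Let $F(z) = c \prod_\alpha (z - \alpha)^{m_\alpha}$ be a nonzero rational
function, with~$\alpha$ running over its zeros and poles in~$K$.
For~$\beta$ in~$K$ and $t > 0$, its \emph{Gauss norm} is
\[
  \|F\|_{\beta,t}
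  :=
  |c| \prod_\alpha \max\{t, |\alpha - \beta|\}^{m_\alpha}.
\]
The following properties can be read off this formula.
The Gauss norm is multiplicative in~$F$ and continuous in~$t$.
It tends to~$|F(\beta)|$ as $t \to 0$ and to~$|F(\infty)|$ as
$t \to +\infty$, with the convention $|\infty| = +\infty$.
If no~$\alpha$ satisfies $|\alpha - \beta| = t$, then
$|F(z)| = \|F\|_{\beta,t}$ whenever $|z - \beta| = t$.

\subsection{Pairing zeros with poles}

\begin{lemm}\label{l:pairing}
Let $n \ge 1$, let $\beta_1, \ldots, \beta_n, \pi_1, \ldots, \pi_n$ be points
of~$K$, not necessarily distinct, and put
$F(z) := \prod_{i=1}^n (z - \beta_i)/(z - \pi_i)$.
Then there is~$\beta$ in $\{\beta_1, \ldots, \beta_n\}$ such that
$\|F\|_{\beta,t} \le 1$ for every $t > 0$.
\end{lemm}

\begin{proof}
Renumber both lists so that $(\beta_1, \pi_1)$ is a closest pair,
$(\beta_2, \pi_2)$ is a closest pair among the remaining terms, and so on.
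Put $\beta := \beta_n$.
Since~$\beta$ was still available when the $i$-th pair was chosen,
$|\beta_i - \pi_i| \le |\beta - \pi_i|$.
The ultrametric inequality then gives
$|\beta - \beta_i| \le |\beta - \pi_i|$.
So $\|z - \beta_i\|_{\beta,t} \le \|z - \pi_i\|_{\beta,t}$ for all~$i$
and~$t$.
\end{proof}

\subsection{A mean value inequality}

\begin{lemm}\label{l:mean}
Let~$Q$ be a rational map of degree~$d$, with $\lambda(d) > 0$,
$Q(\infty) = 0$, and $Q' \ne 0$.
Let~$\beta$ in~$K$ and $M > 0$ be such that $t\|Q'\|_{\beta,t} \le M$ for
every $t > 0$.
Then $\|Q\|_{\beta,t} \le M/\lambda(d)$ for every $t > 0$.
In particular, $|Q(\beta)| \le M/\lambda(d)$.
\end{lemm}

\begin{proof}
After a translation, suppose $\beta = 0$, and omit~$\beta$ from the notation.
Write $Q(z) = c\prod_\alpha (z - \alpha)^{m_\alpha}$.
The numbers~$|\alpha|$ cut $(0, +\infty)$ into finitely many open intervals.
On each such interval~$I$, the function~$\|Q\|_t$ is a constant multiple
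of~$t^k$, where $k := \sum_{|\alpha| < t} m_\alpha$.
The first step is to show that
\begin{equation}\label{e:slope}
  |k| \, \|Q\|_t \le t \, \|Q'\|_t
  \qquad\text{for every $t$ in $I$.}
\end{equation}
Since~$|K^\times|$ is dense in $(0, +\infty)$, by continuity it is enough to
treat the case where $t = |z|$ for some~$z$ in~$K$, and~$t$ is not the norm
of a zero or pole of~$Q'$.
Let~$N$ be a positive integer with $|N| = 1$.
Averaging the identity $zQ'(z)/Q(z) = \sum_\alpha m_\alpha z/(z - \alpha)$
over the $N$-th roots of unity gives
\[
  \frac{1}{N} \sum_{\zeta^N = 1} \frac{\zeta z \, Q'(\zeta z)}{Q(\zeta z)}
  =
  \sum_\alpha m_\alpha \frac{z^N}{z^N - \alpha^N}.
\]
The norm of the left side is at most $t\|Q'\|_t/\|Q\|_t$.
The right side tends to~$k$ as $N \to +\infty$.
This proves~\eqref{e:slope}.

The integer~$k$ lies between~$-d$ and~$d$, so either $k = 0$ or
$|k| \ge \lambda(d)$.
Hence, on each interval, $\|Q\|_t$ is either constant or at
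most~$M/\lambda(d)$.
It is not constant on the unbounded interval, because it is positive and
tends to~$0$.
Going through the intervals from right to left, continuity carries the
bound~$M/\lambda(d)$ to those on which~$\|Q\|_t$ is constant.
The last assertion follows by letting $t \to 0$.
\end{proof}

\section{Locating a critical value}\label{s:B}

\begin{proof}[Proof of Theorem~\ref{t:B}]
If $a = z_0$ or $R'(z_0) = 0$, take $w = z_0$.
Otherwise, put
\[
  b := \frac{1}{a - z_0}
  \qquad\text{and}\qquad
  Q(z) := R\left(z_0 + \frac{1}{z}\right) - R(z_0).
\]
Then~$Q$ has degree~$d$, and $Q(\infty) = 0$, $Q(0) = \infty$, and
$Q'(z) = -z^{-2}R'(z_0 + 1/z)$.
Thus $z(z - b)Q'(z)$ takes the finite nonzero value~$-R'(z_0)$ at~$\infty$.
Factoring the numerator and the denominator of~$Q'$ gives
\[
  z(z - b)Q'(z) = -R'(z_0) \prod_{i=1}^n \frac{z - \beta_i}{z - \pi_i},
\]
where the list $\beta_1, \ldots, \beta_n$ consists of~$0$, $b$, and the zeros
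of~$Q'$ in~$K$.
By Lemma~\ref{l:pairing}, there is~$\beta$ in this list such that, for every
$t > 0$,
\[
  \max\{t, |\beta|\} \, \max\{t, |\beta - b|\} \, \|Q'\|_{\beta,t}
  \le
  |R'(z_0)|.
\]
One of~$|\beta|$ and~$|\beta - b|$ is at least~$|b|$, so the product of the
two maxima is at least~$t|b|$.
Lemma~\ref{l:mean} therefore applies with $M = |R'(z_0)|/|b|$, and yields
\[
  |Q(\beta)| \le \lambda(d)^{-1} \, |R'(z_0)| \, |a - z_0|.
\]
In particular $Q(\beta) \ne \infty$, so $\beta \ne 0$.
The point $w := z_0 + 1/\beta$ thus lies in~$K$ and satisfies~\eqref{e:B}.
Finally, either $\beta = b$ and $w = a$, or $Q'(\beta) = 0$ and $R'(w) = 0$.
\end{proof}

\section{Locating an attracted critical point}\label{s:A}

\begin{proof}[Proof of Theorem~\ref{t:A}]
The hypothesis implies $\lambda(d) > 0$ and $|\lambda| < 1$.
So the set~$U$ of points attracted to~$\cO$ is a neighborhood of~$\cO$.
It satisfies $R^{-1}(U) = U$.

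Counted with multiplicity, $R$ has $d + 1$ fixed points.
The cycle~$\cO$ accounts for at most one of them, because $\lambda \ne 1$.
After a change of coordinates, suppose that~$\infty$ is a fixed point
outside~$\cO$, and hence outside~$U$.
The set $K \setminus U$ is nonempty.
Indeed, it contains every pole of~$R$ in~$K$, and if there is no such pole,
then~$R$ is a polynomial and all points of large norm escape to~$\infty$.
Thus, for each~$z$ in~$\cO$, the number
\[
  r(z) := \inf\{|a - z| : a \in K \setminus U\}
\]
is positive and finite.
Since~$R$ permutes~$\cO$,
\[
  \prod_{z \in \cO} \frac{|R'(z)| \, r(z)}{r(R(z))}
  =
  |\lambda|
  <
  \lambda(d)^{\#\cO}.
\]
Some factor is therefore less than~$\lambda(d)$, so there are~$z_0$ in~$\cO$
and~$a$ in $K \setminus U$ such that
\[
  \lambda(d)^{-1} \, |R'(z_0)| \, |a - z_0| < r(R(z_0)).
\]
The point~$w$ given by Theorem~\ref{t:B} satisfies
$|R(w) - R(z_0)| < r(R(z_0))$.
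Hence~$R(w)$ is in~$U$, and so is~$w$.
It follows that $w \ne a$, so~$w$ is a critical point attracted to~$\cO$.
\end{proof}

\section{Refinements}\label{s:refined}

This section recovers the finer information in
\cite[Theorems~A$'$ and~C$'$]{Riv26}.
The statements involve the Berkovich projective line, and the proofs use the
following standard facts \cite{BR10,Ben19}.
\begin{enumerate}
\item
Rational maps act continuously on the Berkovich line.
The norms~$\|\cdot\|_{\beta,t}$ with $t > 0$ are the interior points of the
arc from~$\beta$ to~$\infty$, and the value of~$|F|$ at such a point
is~$\|F\|_{\beta,t}$.
\item
A nonconstant rational map without poles in an open disk of~$K$ sends it onto
an open disk.
If~$f$ sends $\{|z| < r\}$ into itself and $f(0) = 0$, then
$|f(z)| \le \max\{|f'(0)|, |z|/r\}\,|z|$ on this disk (Schwarz lemma).
\end{enumerate}

At a point of type~II, the \emph{inseparability degree} of~$R$ is that of its
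reduction, in coordinates placing the point and its image at the Gauss point.
Denote by~$\mu(R)$ the norm of the maximal inseparability degree of~$R$,
written $|\deg_{\mathrm{i},\max}(R)|$ in~\cite{Riv26}.
Inseparability degrees are powers of~$p$ not exceeding~$d$, and equal~$1$ if
$p = 0$.
So $\mu(R) \ge \lambda(d)$.
Composing~$R$ with M\"obius maps on either side does not change~$\mu(R)$.

\begin{theoBp}
Theorem~\ref{t:B} holds with~$\lambda(d)$ replaced by~$\mu(R)$ throughout.
Moreover, the resulting bound on $|R - R(z_0)|$ holds along the whole arc
from~$z_0$ to~$w$.
\end{theoBp}

\begin{proof}
The number~$\lambda(d)$ entered only in the proof of Lemma~\ref{l:mean}, as a
lower bound for~$|k|$ when $k \ne 0$.
In the notation of that proof, choose~$u$ in~$K$ with~$|u|$ in~$I$.
The reduction of $z \mapsto Q(uz)/Q(u)$ is~$z^k$, whose inseparability degree
has the same norm as~$k$.
Hence $|k| \ge \mu(Q) = \mu(R)$, which proves the first assertion.
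For the second, Lemma~\ref{l:mean} bounds~$|Q|$ on the arc from~$\infty$
to~$\beta$, and $z \mapsto z_0 + 1/z$ carries this arc to the arc from~$z_0$
to~$w$.
\end{proof}

The \emph{basin} of an attracting cycle~$\cO$ consists of the points of the
Berkovich line attracted to~$\cO$.
The \emph{immediate basin} is the union of its connected components that
meet~$\cO$.

\begin{theoAp}
Let~$R$ be a rational map over~$K$ of degree at least two, and~$\cO$ a cycle
of~$R$ of multiplier~$\lambda$.
\begin{enumerate}
\item
If $|\lambda| < \mu(R)^{\#\cO}$, then the immediate basin of~$\cO$ contains a
critical point~$w$ in~$\PK$ and a disk~$D$ meeting~$\cO$, such that
$R(w) \in D$ and $R^{\#\cO}(D) \subseteq D$.
\item
If $|\lambda|^m < \mu(R^m)^{\#\cO}$ for all large~$m$, then the immediate
basin of~$\cO$ contains a critical point of~$R$ in~$\PK$.
\end{enumerate}
\end{theoAp}

\begin{proof}
For~(1), repeat~\S\ref{s:A} using Theorem~B$'$.
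For~$z$ in~$\cO$, put $D(z) := \{x \in K : |x - z| < r(z)\}$.
This disk lies in~$U$, so it contains no pole.
Its image is an open disk in~$U$ containing~$R(z)$, and thus
$R(D(z)) \subseteq D(R(z))$.
Hence~$R^{\#\cO}$ sends~$D(z)$ into itself.
By the Schwarz lemma, its iterates converge to~$z$ uniformly on each smaller
ball centered at~$z$.
So the open Berkovich disk of center~$z$ and radius~$r(z)$ lies in the
immediate basin.
By Theorem~B$'$, the map~$R$ sends the arc from~$z_0$ to~$w$ into the
Berkovich disk of this form centered at~$R(z_0)$.
The arc therefore lies in the basin, and~$w$ in the immediate basin.
Take $D := D(R(z_0))$.

For~(2), choose a large~$m$ prime to~$\#\cO$.
Then~$\cO$ is a cycle of~$R^m$ of multiplier~$\lambda^m$, and its basin is the
same for~$R^m$ as for~$R$.
By~(1), the immediate basin contains a critical point of~$R^m$.
Some point in its forward orbit under~$R$ is critical for~$R$, and~$R$ maps
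the immediate basin into itself.
\end{proof}

The hypothesis of \cite[Theorem~A$'$]{Riv26} implies that of~(2), and the
proof given there also passes to an iterate.
Under that hypothesis, the assertion about~$D$ is obtained here for the
iterate~$R^m$, and is not claimed for~$R$ itself.

\begin{thebibliography}{BIJL14}

\bibitem[BR10]{BR10}
M.~Baker and R.~Rumely,
\emph{Potential theory and dynamics on the Berkovich projective line},
Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem[Ben19]{Ben19}
R.~L. Benedetto,
\emph{Dynamics in one non-archimedean variable},
Grad. Stud. Math. 198, Amer. Math. Soc., 2019.

\bibitem[BIJL14]{BIJL14}
R.~Benedetto, P.~Ingram, R.~Jones, and A.~Levy,
\emph{Attracting cycles in $p$-adic dynamics and height bounds for
postcritically finite maps},
Duke Math. J. 163 (2014), 2325--2356.

\bibitem[Cra04]{Cra04}
E.~Crane,
\emph{Mean value conjectures for rational maps},
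arXiv:math/0411604.

\bibitem[Fat20]{Fat20}
P.~Fatou,
\emph{Sur les \'equations fonctionnelles},
Bull. Soc. Math. France 48 (1920), 33--94.

\bibitem[FRL25]{FRL25}
C.~Favre and J.~Rivera-Letelier,
\emph{Rigidit\'e, expansion et entropie en dynamique non-archim\'edienne},
arXiv:2504.20280.

\bibitem[Jul18]{Jul18}
G.~Julia,
\emph{M\'emoire sur l'it\'eration des fonctions rationnelles},
J. Math. Pures Appl. (8) 1 (1918), 47--245.

\bibitem[Riv26]{Riv26}
J.~Rivera-Letelier,
\emph{Locating critical points attracted to $p$-adic attracting cycles},
arXiv:2601.12163.

\bibitem[Shn38]{Shn38}
L.~G. Shnirelman,
\emph{On functions in normed algebraically closed fields},
Izv. Akad. Nauk SSSR Ser. Mat. 2 (1938), 487--498.

\bibitem[Sma81]{Sma81}
S.~Smale,
\emph{The fundamental theorem of algebra and complexity theory},
Bull. Amer. Math. Soc. (N.S.) 4 (1981), 1--36.

\end{thebibliography}

\end{document}
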